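# Strong hypercontractivity in noncommutative holomorphic spaces: a proof of Kemp's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Janson proved that dilation by $e^{-t}$ is a contraction from $L^p$ to $L^r$ on holomorphic functions of Gaussian variables exactly when $e^{-2t}\le p/r$. Kemp proved the analogue for $q$-circular variables when $p=2$ and $r$ is an even integer, and conjectured it for all $2\le p\le r<\infty$. We prove the conjecture in the larger range $1\le p\le r$, $r\ge2$. We also show that the inequality is false when $p<r$ and $pr<2$, in contrast with the commutative case. The main tool is a strengthening of the Carlen–Lieb and Biane logarithmic Sobolev inequalities. The method also gives sharp inequalities on free groups, and explicit contraction times for all $\mathscr R$-diagonal dilation semigroups.

## 1. Introduction

Let $z=(z_1,\dots,z_d)$ generate a von Neumann algebra $M$ with a faithful normal tracial state $\tau$. Write
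$$\|g\|_p=\tau(|g|^p)^{1/p},\qquad \langle g,h\rangle=\tau(g^*h),\qquad \operatorname{Ent}(a)=\tau(a\log a)-\tau(a)\log\tau(a).$$
A *holomorphic polynomial* is a polynomial in the $z_i$ without their adjoints. The dilation semigroup is $D_tf=f(e^{-t}z)$. Put
$$t_J(p,r)=\tfrac12\log(r/p).$$

We study two types of system, described precisely in §2.

* **(G)** *$Q$-circular systems.* Here $Q=(q_{ij})$ is real and symmetric, with $|q_{ij}|\le1$ and $q_{ii}<1$. A constant matrix gives the $q$-circular system, $-1\le q<1$. This includes fermions ($q=-1$) and free circular elements ($q=0$).
* **(F)** *Free Haar unitaries*, the generators of the free group $\mathbb F_d$.

### Previous results

For complex Gaussian variables and $0<p\le r<\infty$, Janson [J] proved that $\|D_tf\|_r\le\|f\|_p$ for all holomorphic $f$ if and only if $t\ge t_J(p,r)$. Weissler [W] proved the same on the unit circle. This is called *strong* hypercontractivity, because $t_J$ is smaller than Nelson's time $\frac12\log\frac{r-1}{p-1}$ for general functions.

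Nelson's time is known in the noncommutative settings above. It is due to Carlen and Lieb [CL] for fermions and to Biane [B] for $q$-Gaussians. For free groups it was obtained recently by Xie and Zhang [XZ], after partial results in [JPPPR, RX]; see also [Y].

Much less was known about Janson's time. Kemp [K1] obtained it for $q$-circular systems when $p=2$ and $r$ is an even integer. He conjectured it for $2\le p\le r<\infty$, noting that standard interpolation techniques fail for these spaces. Królak [Kr] treated $p=2$ and real $r\ge2$ for one fermionic generator, and proved a logarithmic Sobolev inequality in the fermionic holomorphic setting.

The papers [KS, K2, KM] determine the order of growth of $\|D_t\colon L^2\to L^\infty\|$ as $t\to0$ for $\mathscr R$-diagonal and $q$-circular systems. They do not determine contraction times.

### New results

**Theorem 1.** *Let $z$ be $Q$-circular, and let $1\le p\le r<\infty$ with $r\ge2$. Then*
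$$\|D_tf\|_r\le\|f\|_p\quad\text{for all holomorphic polynomials }f \tag{1.1}$$
*if and only if $t\ge t_J(p,r)$.*

By density, this extends to the $L^p$-closure of the holomorphic polynomials and to infinitely many generators. It therefore proves Kemp's conjecture.

For homogeneous $f$ of degree $n$, Theorem 1 gives $\|f\|_r\le(r/p)^{n/2}\|f\|_p$. In particular $\|f\|_2\le2^{n/2}\|f\|_1$, with equality for the fermionic monomial $z_1\cdots z_n$.

The proof for $p\ge 2$ rests on an inequality for all polynomials, holomorphic or not. Let $N_+$ and $N_-$ count the letters $z_i$ and $z_i^*$ in a Wick word, and let $N=N_++N_-$.

**Theorem 2.** *For every $*$-polynomial $g$ in a $Q$-circular system,*
$$\operatorname{Ent}(|g|^2)\le\Big(\|N_+^{1/2}g\|_2+\|N_-^{1/2}g\|_2\Big)^2 .$$

The right side is at most $2\langle g,Ng\rangle$, so this contains the sharp logarithmic Sobolev inequalities of [CL, B]. For holomorphic $g$ it improves them by a factor of two.

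**Theorem 3.** *Let $z$ consist of free Haar unitaries. Suppose that $1\le p\le2\le r<\infty$ or $4\le p\le r<\infty$. Then (1.1) holds if and only if $t\ge t_J(p,r)$.*

The theorems of Janson and Weissler need no restriction on the exponents. In the noncommutative case some restriction is necessary.

**Theorem 4.** *Let $0<p<r<\infty$.*

*(a) In case (G), inequality (1.1) fails at $t=t_J(p,r)$ whenever $pr<2$. In case (F) it fails whenever $pr<4(d-1)/(2d+1)$.*

*(b) In both cases, for $0<p<1$, inequality (1.1) holds with $r=2$ and $t\ge t_J(p,2)+\frac1p\log2$.*

Thus, for every $Q$-circular system, Janson's inequality from $L^p$ to $L^2$ holds exactly when $p\ge1$. From $L^1$ to $L^r$, with $r>1$, it holds exactly when $r\ge2$. The term $\frac1p\log 2$ in (b) is the correct leading term as $p\to0$ for fermions, since there $\|z_1\|_p=2^{1/2-1/p}$.

**Corollary 5.** *Let $a_1,\dots,a_d$ be nonzero $*$-free $\mathscr R$-diagonal operators, and let $p,r$ be as in Theorem 3. Their dilation semigroup satisfies (1.1) whenever*
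$$t\ge t_J(p,r)+\log\max_j\frac{\|a_j\|_\infty}{\|a_j\|_1}.$$

Some cases remain open. In case (G) we do not decide the pairs with $pr\ge2$ and either $r<2$ or $p<1$. In case (F) the pairs outside Theorems 3 and 4(a) remain open, in particular those with $2<p<4$. The preprint [XZ] is used only for the cases $r>4$ of Theorem 3 and Corollary 5.

### Method

We realize the derivative of a polynomial as a polynomial of lower degree in twice as many variables of the same type. Because our inequalities do not depend on the number of variables, we can then use induction on the degree.

The derivations are variants of Voiculescu's free difference quotient and of the Fox derivative. Differentiating entropy along a semigroup follows Bakry and Émery [BE]. The passage from logarithmic Sobolev inequalities to strong hypercontractivity follows Gross [G]. The estimates in §6 are in the spirit of Haagerup's complex convexity inequality for noncommutative $L^1$ (see [HP]) and of [RX].

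We use standard facts about noncommutative $L^p$-spaces [FK, PX]: Hölder's inequality, the $p$-triangle inequality for $p<1$, duality, and Stein interpolation. We also use the formula $\frac d{dt}\tau(h(a_t))=\tau(h'(a_t)\dot a_t)$, for $h\in C^1$ and a smooth self-adjoint path $a_t$.

## 2. A differential calculus

Let $\mathcal P$ be the free unital $*$-algebra on $\zeta_1,\dots,\zeta_d$. The *letters* are the $\zeta_i$ and $\zeta_i^*$. A word has *bidegree* $(m,n)$ if it has $m$ unstarred and $n$ starred letters. We write $w\setminus k$ for the word $w$ with its $k$-th letter removed.

### 2.1. The systems

**Case (G).** For letters $\ell,\ell_1$ with indices $i,j$, put $q(\ell,\ell_1)=q_{ij}$. Take vectors $e_w$ indexed by words. Declare words of different lengths orthogonal, and for words of length $n$ put
$$\langle e_v,e_w\rangle=\sum_{\sigma\in S_n}\ \prod_{i}\delta(v_i,w_{\sigma(i)})\prod_{i<k,\ \sigma(i)>\sigma(k)}q(v_i,v_k). \tag{2.1}$$
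Bożejko and Speicher [BS] showed that this form is positive semidefinite. Separation and completion give the Fock space.

The creation operator $c_\ell e_w=e_{\ell w}$ satisfies $c_\ell^*c_\ell=1+q(\ell,\ell)c_\ell c_\ell^*$. It is therefore bounded, since $q(\ell,\ell)<1$. Set $z_i=c_{\zeta_i}+c_{\zeta_i^*}^*$. Explicitly,
$$\ell(z)e_w=e_{\ell w}+\sum_k\gamma_k(\ell,w)\,e_{w\setminus k},\qquad 
\gamma_k(\ell,w)=\delta(\ell^*,w_k)\prod_{i<k}q(\ell,w_i). \tag{2.2}$$
The vacuum $e_\emptyset$ is a cyclic trace vector for $M$ [BS], so we identify the Fock space with $L^2(M)$. For constant $Q$, these are the holomorphic variables of [K1].

Define the Wick polynomials by $W(\emptyset)=1$ and
$$W(\ell w)=\ell\, W(w)-\sum_k\gamma_k(\ell,w)W(w\setminus k).$$
They form a basis of $\mathcal P$, and $W(w)(z)=e_w$. The vector $e_w$ is the component of $w(z)$ orthogonal to the polynomials of lower degree. Hence $e_w^*=e_{w^*}$.

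**Case (F).** We use only reduced words $w$, and put $W(w)=w$ and $e_w=w(z)$.

**Common notation.** Let $\mathcal W\subset\mathcal P$ be the span of the $W(w)$. Let $\mathcal A_{m,n}$ be the span of the $e_w$ of bidegree $(m,n)$. The $*$-algebra $\mathcal A$ generated by $z$ is the orthogonal sum of these spaces, and $\mathcal A_{m,n}^*=\mathcal A_{n,m}$.

The operators $N_+$ and $N_-$ act on $\mathcal A_{m,n}$ as $m$ and $n$. For holomorphic words $W(w)=w$, so $D_t=e^{-tN}$ on holomorphic polynomials.

### 2.2. Doubling the variables

Enlarge $z$ to a system $(z,\tilde z)$ of $2d$ variables of the same type, generating $\widetilde M$. In case (G) use the matrix $\left(\begin{smallmatrix}Q&Q\\Q&Q\end{smallmatrix}\right)$. For each $j$ we define a tuple $z^{(j)}$ with the same $*$-distribution as $z$, and a closed subspace $\mathcal H_j\subset L^2(\widetilde M)$ containing $1$.

**Case (G).** Put
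$$z_i^{(j)}=q_{ij}z_i+\sqrt{1-q_{ij}^2}\,\tilde z_i,\qquad \mathcal H_j=L^2(\widetilde M).$$
For a letter $\ell$, write $\ell'=q(\ell,\zeta_j)\ell+\sqrt{1-q(\ell,\zeta_j)^2}\,\tilde\ell$. Let $w'=w_1'\cdots w_n'$, and extend the notation $e_w$ multilinearly. By (2.1) and (2.2), the map $e_w\mapsto e_{w'}$ is an isometry intertwining $\ell(z)$ with $\ell(z^{(j)})$. So the two distributions agree, and $W(w)(z^{(j)})=e_{w'}$.

**Case (F).** Put $z^{(j)}=\tilde z$. Let $B_j$ be the set of reduced words that do not end in $\zeta_j^*$. Let $\mathcal H_j$ be the closed span of the elements $v(z)w(\tilde z)$, with $v\in B_j$ and $w$ any reduced word.

In both cases $\mathcal H_j$ is invariant under left multiplication by each $z_i$. It is also invariant under right multiplication by the $z_i^{(j)}$ and their adjoints.

Let $P_j$ be the projection onto $\mathcal H_j$, and let $L_a,R_a$ denote left and right multiplication. For $k\in\mathcal P$ define operators on $\mathcal H_j$ by
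$$\lambda_j(k)=k(T_1,\dots,T_d),\quad\text{where } T_i=P_jL_{z_i}|_{\mathcal H_j},\qquad \rho_j(k)\xi=\xi\,k(z^{(j)}).$$
Then $\lambda_j$ is a $*$-representation, $\rho_j$ is a $*$-antirepresentation, and they commute. Define $\partial_j\colon\mathcal P\to\mathcal H_j$ by
$$\partial_j\zeta_i=\delta_{ij}1,\qquad\partial_j\zeta_i^*=0,\qquad \partial_j(kh)=\lambda_j(k)\partial_jh+\rho_j(h)\partial_jk .$$

For a holomorphic word $w$ this gives
$$\partial_jw=\sum_{w=u\zeta_jv}u(z)\,v(z^{(j)}). \tag{2.3}$$
This is a homogeneous holomorphic polynomial in $(z,\tilde z)$, of degree one less than $w$.

**Lemma 2.1.** *For $k\in\mathcal P$ and $g\in\mathcal W$,*
$$\sum_j\langle\partial_jk,\partial_jg\rangle=\langle k(z),N_+g(z)\rangle. \tag{2.4}$$
*In case (G), $\partial_j$ is well defined on $\mathcal A$ and lowers the bidegree by $(1,0)$.*

*Proof in case (G).* We first show that
$$\partial_jW(w)=\sum_{k:\ w_k=\zeta_j}e_{w_1\cdots w_{k-1}w_{k+1}'\cdots w_n'}. \tag{2.5}$$
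We use induction on the length of the word. The recursion for $W$ gives
$$\partial_jW(\ell w)=\delta(\ell,\zeta_j)e_{w'}+\ell(z)\,\partial_jW(w)-\sum_i\gamma_i(\ell,w)\,\partial_jW(w\setminus i).$$
Expand the middle term by (2.2). Its creation part, together with the first term, is the right side of (2.5) for the word $\ell w$.

In the annihilation part, consider deleting the letter with original position $i$ from the $k$-th summand of (2.5). The resulting coefficient is $\gamma_i(\ell,w)$. This is immediate for $i<k$. For $i>k$, the missing factor $q(\ell,w_k)=q(\ell,\zeta_j)$ is supplied by the coefficient of $w_i=\ell^*$ in $w_i'$. So the annihilation part cancels the last sum, which proves (2.5).

Now expand $\langle\partial_jW(v),\partial_jW(w)\rangle$ using (2.5) and (2.1). A term is specified by positions $k,l$ with $v_k=w_l=\zeta_j$ and a matching of the remaining positions. Equivalently, it is specified by $k$ and a permutation $\sigma$ matching $v$ with $w$, where $\sigma(k)=l$.

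The inversions of $\sigma$ not involving $k$ contribute their usual factors. A position $i\ne k$ contributes an additional factor $q(v_i,\zeta_j)$ exactly when one of the two matched letters is primed and the other is not. This happens exactly when $i$ and $k$ form an inversion.

The term therefore has the full weight of $\sigma$ in (2.1). Summing over $j$ and $k$ counts each $\sigma$ once for each unstarred letter. This proves (2.4).

Since $\mathcal W=\mathcal P$, identity (2.4) shows that $g(z)=0$ implies $\partial_jg=0$. The statement about bidegrees follows from (2.5).

*Proof in case (F).* We may assume that $k$ is a word and $g$ is a reduced word. Consider the Cayley tree with oriented edges $v\to z_iv$. The set $B_j$ is the component containing $1$ after the edge $z_j^{-1}\to1$ is removed. Reading $k$ from right to left gives a path from $1$ to $k(z)$.

An occurrence $k=u\zeta_jv$ crosses the edge $v(z)\to z_jv(z)$. It contributes $u(z)v(\tilde z)$ to $\partial_jk$ if every suffix of $u$ reduces to an element of $B_j$, and zero otherwise. So it contributes exactly when the path never crosses that edge again. The basis vector $u(z)v(\tilde z)$ determines, and is determined by, the edge and the endpoint $k(z)$.

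If $k(z)\ne g(z)$, both sides of (2.4) therefore vanish. Suppose $k(z)=g(z)$. Each edge crossed forwards by the geodesic $g$ separates $1$ from $k(z)$. It has exactly one last crossing by the path of $k$, and that crossing is forwards. So the left side of (2.4) is the number of unstarred letters of $g$. ∎

Given $k\in\mathcal P$, choose $g\in\mathcal W$ with $g(z)=k(z)$. Applying (2.4) to the pairs $(k,g)$ and $(g,g)$, and using Cauchy–Schwarz, gives
$$\langle k(z),N_+k(z)\rangle\le\sum_j\|\partial_jk\|_2^2. \tag{2.6}$$
In case (G) this is an equality. From now on we omit evaluation at $z$ from the notation.

### 2.3. Chain rules

Write $\varphi^{[1]}(x,y)=\frac{\varphi(x)-\varphi(y)}{x-y}$, with value $\varphi'(x)$ on the diagonal. The inequality between the geometric and logarithmic means says that
$$\sqrt{xy}\,\log^{[1]}(x,y)\le1\qquad(x,y>0). \tag{2.7}$$

For $g\in\mathcal P$ define commuting positive operators
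$$X_j=\lambda_j(g)\lambda_j(g)^*,\qquad Y_j=\rho_j(g)\rho_j(g)^*=\rho_j(g^*g).$$
Let $\varphi$ be a real polynomial and $\psi(x)=x\varphi(x)$. The Leibniz rule, applied to $g(g^*g)^n$, gives
$$\partial_j\big(g\varphi(g^*g)\big)=\psi^{[1]}(X_j,Y_j)\,\partial_jg+\varphi^{[1]}(X_j,Y_j)\,\lambda_j(g)\rho_j(g)\,\partial_j(g^*). \tag{2.8}$$

Now let $g=f$ be holomorphic, so that $\partial_j(f^*)=0$. Put $\eta_j=\varphi^{[1]}(X_j,Y_j)\partial_jf$. The same computation gives
$$\begin{aligned}
\partial_j\big(f\varphi(f^*f)\big)&=\psi^{[1]}(X_j,Y_j)\partial_jf,&\qquad \partial_j\big(\varphi(f^*f)f^*\big)&=\lambda_j(f)^*\rho_j(f)^*\eta_j,\\
\partial_j\,\varphi(f^*f)&=\lambda_j(f)^*\eta_j,& \partial_j\,\varphi(ff^*)&=\rho_j(f)^*\eta_j .
\end{aligned}\tag{2.9}$$

Define a finite positive measure $\mu_f$ on $[0,\|f\|_\infty^2]^2$ by
$$\int h\,d\mu_f=\sum_j\langle\partial_jf,h(X_j,Y_j)\partial_jf\rangle.$$
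By (2.4) and (2.9),
$$\langle f\varphi(f^*f),Nf\rangle=\int\psi^{[1]}\,d\mu_f. \tag{2.10}$$
Polynomial approximation extends (2.10) to every real $\psi\in C^1[0,\infty)$ with $\psi(0)=0$, where $\varphi(x)=\psi(x)/x$.

## 3. A weighted Hölder inequality

**Lemma 3.1.** *Let $a,b$ be positive invertible elements of trace one in a tracial von Neumann algebra. Let $A=\frac12(L_a+R_b)$, acting on $L^2$. Every bounded element $\xi$ satisfies*
$$\langle\xi,A^{1-2/s}\xi\rangle\le\|\xi\|_s^2\quad(2\le s<\infty),\qquad 
\langle\xi,A^{1-2/s}\xi\rangle\ge\|\xi\|_s^2\quad(1\le s\le2), \tag{3.1}$$
*and*
$$\langle\xi,(\log A)\xi\rangle\le\operatorname{Ent}(|\xi|^2). \tag{3.2}$$

*Proof.* We have
$$\|A^{1/2}\xi\|_2^2=\tfrac12\tau(a\xi\xi^*)+\tfrac12\tau(b\xi^*\xi)\le\|\xi\|_\infty^2,$$
and the imaginary powers of $A$ are unitary on $L^2$. By Stein interpolation, $A^{1/2-1/s}\colon L^s\to L^2$ is a contraction for $2\le s\le\infty$. This is the first inequality.

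By duality, $A^{1/s-1/2}\colon L^2\to L^s$ is a contraction for $1\le s\le2$. This is the second.

The first inequality is an equality at $s=2$. Differentiating it there gives (3.2), because for $\xi\neq0$
$$\frac d{ds}\log\|\xi\|_s=\frac{\operatorname{Ent}(|\xi|^s)}{s^2\|\xi\|_s^s}. \tag{3.3}$$
∎

## 4. Proof of Theorem 2

For $u,v\ge0$, the number $(u+v)^2$ is the infimum of $\alpha u^2+\beta v^2$ over $\alpha,\beta>1$ with $\frac1\alpha+\frac1\beta=1$. So we must prove that, for all such pairs,
$$\operatorname{Ent}(|g|^2)\le\langle g,(\alpha N_++\beta N_-)g\rangle. \tag{4.1}$$
We use induction on the degree of $g$, simultaneously for all $Q$-circular systems and all pairs $(\alpha,\beta)$. Both sides vanish for constants.

Fix $\varepsilon>0$, and put
$$\kappa=\|g\|_2^2+\varepsilon,\qquad\varphi(x)=\log\frac{x+\varepsilon}{\kappa},\qquad\psi(x)=x\varphi(x),\qquad E_\pm=\langle g,N_\pm g\rangle.$$
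By Lemma 2.1, $E_+=\sum_j\|\partial_jg\|_2^2$ and $E_-=\sum_j\|\partial_j(g^*)\|_2^2$.

Combine (2.4) with (2.8), and approximate $\varphi$ in $C^1$ by polynomials. This gives
$$\langle g\varphi(g^*g),N_+g\rangle=\sum_j\langle\psi^{[1]}(X_j,Y_j)\partial_jg,\partial_jg\rangle+\sum_j\langle C_j\partial_j(g^*),\partial_jg\rangle, \tag{4.2}$$
where $C_j=\varphi^{[1]}(X_j,Y_j)\lambda_j(g)\rho_j(g)$.

By (2.7),
$$C_jC_j^*=X_jY_j\,\varphi^{[1]}(X_j,Y_j)^2\le1.$$
So the second sum in (4.2) has modulus at most $\sqrt{E_+E_-}$.

For the first sum, note that $\psi'\le1+\varphi$ and that $\varphi$ is concave. Hence
$$\psi^{[1]}(x,y)\le1+\log\frac{x+y+2\varepsilon}{2\kappa}.$$
In case (G), the operators $(X_j+\varepsilon)/\kappa$ and $(Y_j+\varepsilon)/\kappa$ are left and right multiplication by positive invertible elements of $\widetilde M$ of trace one. By (3.2), the first sum is at most $E_++\sum_j\operatorname{Ent}(|\partial_jg|^2)$.

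Apply the same estimates to $g^*$. Since $\tau$ is a trace,
$$\langle g^*\varphi(gg^*),N_+g^*\rangle=\overline{\langle g\varphi(g^*g),N_-g\rangle}.$$
Adding the two bounds gives
$$\operatorname{Re}\langle g\varphi(g^*g),Ng\rangle\le\big(\sqrt{E_+}+\sqrt{E_-}\big)^2+\sum_j\operatorname{Ent}(|\partial_jg|^2)+\sum_j\operatorname{Ent}(|\partial_j(g^*)|^2). \tag{4.3}$$

Write $g=\sum g_{m,n}$ by bidegree. The first term on the right of (4.3) is at most $\alpha E_++\beta E_-$. The derivatives are polynomials of lower degree in the doubled system. Apply the induction hypothesis to $\partial_jg$ with the pair $(\alpha,\beta)$, and to $\partial_j(g^*)$ with the pair $(\beta,\alpha)$.

By Lemma 2.1, the total coefficient of $\|g_{m,n}\|_2^2$ in the resulting bound is
$$(\alpha m+\beta n)+m\big(\alpha(m-1)+\beta n\big)+n\big(\beta(n-1)+\alpha m\big)=(m+n)(\alpha m+\beta n).$$

We use this bound for $g_t=e^{-tN}g$, with its corresponding function $\varphi_t$. It gives
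$$\begin{aligned}
-\frac d{dt}\operatorname{Ent}(g_t^*g_t+\varepsilon)&=2\operatorname{Re}\langle g_t\varphi_t(g_t^*g_t),Ng_t\rangle\\
&\le\sum_{m,n}2(m+n)e^{-2(m+n)t}(\alpha m+\beta n)\|g_{m,n}\|_2^2 .
\end{aligned}$$
As $t\to\infty$, $g_t$ converges in norm to a scalar, so the entropy tends to zero. Integrating over $(0,\infty)$ and letting $\varepsilon\to0$ proves (4.1). ∎

## 5. Exponents above two

Put
$$K_p(x,y)=\frac{x^{p/2}-y^{p/2}}{x-y}=\frac p2\int_0^1\big(\theta x+(1-\theta)y\big)^{p/2-1}d\theta. \tag{5.1}$$
For holomorphic $f$ and $p>2$, formula (2.10) gives
$$\mathcal E_p(f):=\langle f|f|^{p-2},Nf\rangle=\int K_p\,d\mu_f .$$

**Proposition 5.1.** *Let $p>2$ in case (G), or $p\ge4$ in case (F). Every holomorphic polynomial satisfies*
$$\operatorname{Ent}(|f|^p)\le\frac p2\,\mathcal E_p(f).$$

*Proof in case (G).* Put $a=p/2>1$, and set
$$\psi(x)=x^{(a+1)/2},\qquad\varphi(x)=x^{(a-1)/2},\qquad\alpha=\frac{2a}{a+1},\qquad\beta=\frac{2a}{a-1}.$$
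Then $\frac1\alpha+\frac1\beta=1$, and $g=f\varphi(f^*f)$ satisfies $|g|^2=|f|^p$. Let $\chi(x,y)=\sqrt{xy}\,\varphi^{[1]}(x,y)$, with $\chi=0$ when $xy=0$. We claim that
$$\operatorname{Ent}(|f|^p)\le\int\big[\alpha(\psi^{[1]})^2+\beta\chi^2\big]\,d\mu_f. \tag{5.2}$$

If $\varphi$ were a polynomial, this would follow from (4.1), (2.4) and the first line of (2.9). To pass to our $\varphi$, choose real polynomials $\psi_n=x\varphi_n$ converging to $\psi$ in $C^1[0,\|f\|_\infty^2]$. Then $\varphi_n\to\varphi$ uniformly, and $x\varphi_n'=\psi_n'-\varphi_n\to x\varphi'$ uniformly.

By (2.7), any $C^1$ function $h$ on an interval of positive numbers satisfies $\sqrt{xy}\,|h^{[1]}(x,y)|\le\sup_u|uh'(u)|$. Hence $\sqrt{xy}\,\varphi_n^{[1]}\to\chi$ uniformly. Applying (4.1) to $f\varphi_n(f^*f)$ and passing to the limit proves (5.2).

It remains to check the scalar inequality
$$\alpha(\psi^{[1]})^2+\beta\chi^2\le aK_p. \tag{5.3}$$
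On the axes it follows from $\alpha\le a$. Elsewhere, by homogeneity and continuity, we may take $x=e^s$ and $y=e^{-s}$ with $s\ne0$. Put $u=a+1$ and $v=a-1$. Then
$$\psi^{[1]}=\frac{\sinh(us/2)}{\sinh s},\qquad\chi=\frac{\sinh(vs/2)}{\sinh s},\qquad K_p=\frac{\sinh(as)}{\sinh s}.$$
Thus (5.3) is equivalent to
$$\frac{\cosh us-1}{u}+\frac{\cosh vs-1}{v}\le\frac{\cosh us-\cosh vs}{2}.$$
Compare the coefficients of $s^{2k}/(2k)!$ for $k\ge1$. Since $u-v=2$, it suffices to have
$$u^{2k-1}+v^{2k-1}\le\frac{u^{2k}-v^{2k}}{u-v}=\sum_{i=0}^{2k-1}u^iv^{2k-1-i}.$$
This holds because $u,v>0$.

*Proof in case (F).* We use [XZ, Theorem 1.2]: every positive $k\in\mathbb C[\mathbb F_d]$ satisfies
$$\operatorname{Ent}(k^2)\le2\langle k,Nk\rangle.$$

Let $\varphi$ be a polynomial that is nonnegative on $[0,\|f\|_\infty^2]$. The elements $k_1=\varphi(f^*f)$ and $k_2=\varphi(ff^*)$ are positive and have the same distribution. Since they are self-adjoint, $\langle k_i,Nk_i\rangle=2\langle k_i,N_+k_i\rangle$. By (2.6) and the second line of (2.9),
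$$\operatorname{Ent}(k_1^2)\le\langle k_1,Nk_1\rangle+\langle k_2,Nk_2\rangle\le2\int(x+y)(\varphi^{[1]})^2\,d\mu_f .$$
By $C^1$ approximation, the inequality between the outer terms holds for $\varphi(x)=x^{p/4}$.

It remains to show that $2(x+y)(\varphi^{[1]})^2\le\frac p2K_p$. With $x=e^s$, $y=e^{-s}$ and $s>0$, this reads
$$\tanh(ps/4)\le\frac p4\tanh s.$$
It holds for $p\ge4$ by concavity of $\tanh$. ∎

**Corollary 5.2.** *Inequality (1.1) holds at $t=t_J(p,r)$ for $2\le p\le r<\infty$ in case (G), and for $4\le p\le r<\infty$ in case (F).*

*Proof.* Let $f\ne0$ and $p>2$. Put $s=pe^{2t}$ and $f_t=D_tf$. The function $(t,s)\mapsto\tau(|f_t|^s)$ is $C^1$ for $s>2$. By (3.3) and Proposition 5.1,
$$\frac d{dt}\log\|f_t\|_{pe^{2t}}=\|f_t\|_s^{-s}\Big(\frac2s\operatorname{Ent}(|f_t|^s)-\mathcal E_s(f_t)\Big)\le0 .$$
Integrate from $0$ to $t_J(p,r)$. The case $p=2$ follows by continuity. ∎

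## 6. Comparison with the $L^2$-norm

Put $c_p=p/2$ for $p\ge1$, and $c_p=\frac p2\,4^{-1/p}$ for $0<p<1$.

**Proposition 6.1.** *In cases (G) and (F), let $f$ be a holomorphic polynomial with homogeneous parts $f_{[n]}$. Then*
$$\|f\|_p^2\ge\sum_nc_p^n\|f_{[n]}\|_2^2\quad(0<p\le2),\qquad 
\|f\|_p^2\le\sum_nc_p^n\|f_{[n]}\|_2^2\quad(2\le p\le4).$$

*Proof.* Let $\succeq$ mean $\ge$ when $p\le2$, and $\le$ when $2<p\le4$. We use induction on the degree, over all systems of the given type. The claim is trivial for constants.

*Step 1: differentiate the norm.* Fix $\varepsilon>0$, and put
$$h=D_tf,\qquad\kappa=\tau\big((h^*h+\varepsilon)^{p/2}\big),\qquad\Phi(t)=\kappa^{2/p},\qquad\psi(x)=x(x+\varepsilon)^{p/2-1}.$$
By (2.10), $-\Phi'(t)=2\kappa^{2/p-1}\int\psi^{[1]}d\mu_h$. Also
$$\psi'(x)=(x+\varepsilon)^{p/2-1}\Big[1+\Big(\frac p2-1\Big)\frac{x}{x+\varepsilon}\Big]\succeq\frac p2(x+\varepsilon)^{p/2-1}.$$
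Let $\xi_j=\partial_jh$, and let $X_j,Y_j$ be the operators associated with $h$. Then
$$-\Phi'(t)\succeq2\kappa^{2/p-1}\sum_j\langle\xi_j,K_p(X_j+\varepsilon,Y_j+\varepsilon)\xi_j\rangle. \tag{6.1}$$

*Step 2: remove the compression.* Since $h$ is holomorphic, $\mathcal H_j$ is invariant under $L_h$. Therefore, on $L^2(\widetilde M)$,
$$X_j\oplus0=L_hP_jL_h^*\le L_{hh^*}.$$
The operator $Y_j$ is the restriction of right multiplication by $(h^*h)(z^{(j)})$, which commutes with $P_j$.

By the Löwner–Heinz theorem, $x^{p/2-1}$ is operator decreasing for $0<p\le2$ and operator increasing for $2\le p\le4$. By the integral formula (5.1), we may therefore replace $X_j$ by $L_{hh^*}$ in (6.1).

Define positive invertible elements of trace one by
$$a=\kappa^{-1}(hh^*+\varepsilon)^{p/2},\qquad b_j=\kappa^{-1}\big((h^*h)(z^{(j)})+\varepsilon\big)^{p/2}.$$
By homogeneity of $K_p$,
$$-\Phi'(t)\succeq2\sum_j\langle\xi_j,G(L_a,R_{b_j})\xi_j\rangle, \tag{6.2}$$
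where
$$G(u,v)=\frac{u-v}{u^{2/p}-v^{2/p}}=\frac p2\Big(\int_0^1\big(\theta u+(1-\theta)v\big)^{2/p-1}d\theta\Big)^{-1}.$$

*Step 3: estimate the quadratic form.* We claim that
$$\langle\xi_j,G(L_a,R_{b_j})\xi_j\rangle\succeq c_p\|\xi_j\|_p^2. \tag{6.3}$$

The function $u^{2/p-1}$ is concave for $1\le p\le2$ and convex for $p\ge2$. So for $p\ge1$, Jensen's inequality gives
$$G(u,v)\succeq\frac p2\Big(\frac{u+v}2\Big)^{1-2/p},$$
and (6.3) follows from (3.1).

For $p<1$, put $\gamma=\frac1p-\frac12$. Then
$$G(u,v)\ge\frac p2\max(u,v)^{-2\gamma}\ge\frac p2(u^\gamma+v^\gamma)^{-2}.$$
Let $\eta=(L_a^\gamma+R_{b_j}^\gamma)^{-1}\xi_j$. The left side of (6.3) is at least $\frac p2\|\eta\|_2^2$. Since $\xi_j=a^\gamma\eta+\eta b_j^\gamma$, Hölder's inequality and the $p$-triangle inequality give $\|\xi_j\|_p^p\le2\|\eta\|_2^p$. This proves (6.3).

*Step 4: apply the induction hypothesis.* By (2.3), each $\xi_j$ is a holomorphic polynomial of lower degree in the doubled system. By (2.4), $\sum_j\|\partial_jf_{[n]}\|_2^2=n\|f_{[n]}\|_2^2$. Hence (6.2), (6.3) and the induction hypothesis give
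$$-\Phi'(t)\succeq\sum_{n\ge1}2n\,e^{-2nt}c_p^n\|f_{[n]}\|_2^2 .$$
Integrate over $(0,\infty)$, use $\Phi(\infty)=|f_{[0]}|^2+\varepsilon$, and let $\varepsilon\to0$. ∎

**Sufficiency in Theorems 1 and 3, and Theorem 4(b).** Proposition 6.1 gives (1.1) at Janson's time for the pairs $(p,2)$ with $1\le p\le2$, and for the pairs $(2,r)$ with $2\le r\le4$.

Janson's times add: $t_J(p,s)+t_J(s,r)=t_J(p,r)$. Composing these inequalities with Corollary 5.2 therefore gives every pair in Theorems 1 and 3. For $t>t_J(p,r)$, apply the result with the larger exponent $pe^{2t}$ in place of $r$.

Theorem 4(b) is the case $p<1$ of Proposition 6.1.

## 7. Sharpness, and failure for small exponents

Let $c$ be a bounded element with $\|c\|_2=1$. Assume that every word with unequal numbers of $c$ and $c^*$ has trace zero. Put
$$m=\tau(c^*cc^*c),\qquad n=\tau(c^*c^*cc).$$

**Lemma 7.1.** *For each $p>0$, as $\delta\to0$,*
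$$\log\big\|e^{\delta c/\sqrt p}\big\|_p=\frac{\delta^2}4-\frac{\delta^4}{192}\Big[\frac{4(m-n)}p+(6-m-2n)p\Big]+O(\delta^5).$$

*Proof.* Put $S=c+c^*$, $T=c^*-c$ and $C=[c^*,c]$. By the Baker–Campbell–Hausdorff formula,
$$H:=\log(e^{\varepsilon c^*}e^{\varepsilon c})=\varepsilon S+\frac{\varepsilon^2}2C+\frac{\varepsilon^3}{12}[T,C]+O(\varepsilon^4).$$
All terms of the series after the first are sums of commutators, so $\tau(H)=0$.

Since $[S,T]=-2C$, we have $\tau(SC)=\tau(S^2C)=0$ and $\tau(S[T,C])=-2\tau(C^2)$. Also
$$\tau(S^2)=2,\qquad\tau(S^4)=2m+4n,\qquad\tau(C^2)=2(m-n).$$
Therefore, up to errors $O(\varepsilon^5)$,
$$\tau(H^2)=2\varepsilon^2-\frac{m-n}6\varepsilon^4,\qquad\tau(H^3)=0,\qquad\tau(H^4)=(2m+4n)\varepsilon^4 .$$
It follows that
$$\log\|e^{\varepsilon c}\|_p=\frac1p\log\tau(e^{pH/2})=\frac p8\tau(H^2)+\frac{p^3}{384}\big(\tau(H^4)-3\tau(H^2)^2\big)+O(\varepsilon^5).$$
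Now put $\varepsilon=\delta/\sqrt p$. ∎

We make the following choices of $c$.

* In case (G), take $c=z_1$. Then $m=2$ and $n=1+q_{11}$.
* In case (F), take $c=d^{-1/2}\sum_iz_i$. Then $m=2-1/d$ and $n=1$.

If (1.1) holds for polynomials, it holds for $f=e^{\varepsilon c}$, because the exponential series converges in norm. The second-order term in Lemma 7.1 then forces $re^{-2t}\le p$. This proves necessity in Theorems 1 and 3.

At $t=t_J(p,r)$ we have $D_te^{\delta c/\sqrt p}=e^{\delta c/\sqrt r}$, so the second-order terms agree. For $p<r$, the fourth-order terms show that (1.1) requires
$$pr\,(6-m-2n)\ge4(m-n).$$
In case (G) this reads $2(1-q_{11})pr\ge4(1-q_{11})$, that is, $pr\ge2$. In case (F) it reads $pr\ge4(d-1)/(2d+1)$. This proves Theorem 4(a). ∎

## 8. Proof of Corollary 5

By [NS, Lecture 15], the tuple $(a_j)$ has the same $*$-distribution as $(u_jh_j)$. Here the $u_j$ are Haar unitaries, $h_j\ge0$ has the distribution of $|a_j|$, and all these elements are $*$-free.

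We use one observation. Let $\mathcal B_1,\dots,\mathcal B_d$ be tracial algebras, free from each other and from $u=(u_j)$. Let $E_j$ be a trace-preserving conditional expectation on $\mathcal B_j$. Then the conditional expectation $E=\mathrm{id}*E_1*\dots*E_d$ satisfies
$$E\,f(u_1v_1,\dots,u_dv_d)=f\big(u_1E_1(v_1),\dots,u_dE_d(v_d)\big) \tag{8.1}$$
for holomorphic $f$ and $v_j\in\mathcal B_j$. To see this, split each $v_j$ into its trace and a centered part. Nonempty holomorphic words in $u$ are centered. So each resulting term is a reduced word in the free product, and $E$ acts on such words factor by factor.

Put $F(\zeta)=f(\tau(h_1)\zeta_1,\dots,\tau(h_d)\zeta_d)$. Taking $v_j=h_j$ and $E_j=\tau$ in (8.1) gives
$$\|F(u)\|_p\le\|f(a)\|_p .$$

By the assumption on $t$, we can write $e^{-t}h_j=\sqrt{p/r}\,\tau(h_j)\,b_j$ with $0\le b_j\le1$. The element $b_j$ is the conditional expectation of the unitary
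$$v_j=\Big(b_j+i\sqrt{1-b_j^2}\Big)\oplus\Big(b_j-i\sqrt{1-b_j^2}\Big)\in W^*(b_j)\otimes\mathbb C^2 .$$
Place these algebras freely with each other and with $u$. The products $u_jv_j$ are then free Haar unitaries. By (8.1) and Theorem 3,
$$\|f(e^{-t}a)\|_r\le\big\|F\big(\sqrt{p/r}\,u\big)\big\|_r\le\|F(u)\|_p\le\|f(a)\|_p .\qquad∎$$
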